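# On Capacity of Large-Scale Distributed MIMO Channels with Channel Knowledge at the Transmitters

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper derives a deterministic equivalent of the capacity region of a large multiple-input multiple-output (MIMO) system whose input covariance matrices adapt to the fading. The system has several multi-antenna users and distributed antenna sets, with two-sided correlation and line-of-sight (LOS) components. The transmitters may have perfect, local, partial or only statistical channel knowledge. The equivalent is a convex program in free circular operators, and it is the same for all proper fading laws of unit variance. It also gives the dirty-paper capacity region of the downlink. For Gaussian fading with block-structured statistics, the error decays as a fixed power of the block size. When each user knows only its own channel, the program reduces to fixed-point equations, and the optimal policy is water-filling against a deterministic noise covariance. For two i.i.d. users with perfect knowledge, we obtain an exact formula above an explicit signal-to-noise ratio (SNR).

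**Index Terms**—Broadcast channel, deterministic equivalent, free probability, large-scale MIMO, multiple access channel.

## 1 Introduction

Joint processing over many distributed antennas turns interference into useful signal. How much such a system can carry depends on what its transmitters know. With statistics alone, each user fixes one input covariance matrix. With instantaneous channel state information at the transmitters (CSIT), the covariances follow the channel. The adaptive problem also governs the downlink, whose capacity region is achieved by dirty-paper coding and is dual to that of the uplink [10–12].

Zhang, Wen, Jin, Gao and Wong [1] studied an uplink with $K$ users and $L$ antenna sets, in which every link is a correlated Rician channel. Extending work such as [2, 3], they found a deterministic equivalent of the ergodic sum rate and optimized it over fixed covariances. Later papers treat jointly correlated links [4] and more general Gaussian correlation [5]. In these results the covariance does not depend on the fading. With perfect CSIT the maximization moves inside the expectation, and the quantity of interest is

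$$\frac1N\,\mathsf E\max_{Q_k\succeq0,\ \operatorname{tr}Q_k\le n_k}\ \log\det\Big(I+\sum_{k=1}^K H_kQ_kH_k^*\Big).\tag{1}$$

For one user, water-filling reduces (1) to an eigenvalue statistic. For many single-antenna users the $Q_k$ are scalars, and the limit of the downlink sum capacity is known [6]. The difficult regime is that of [1], in which each of several users has a number of antennas $n_k$ proportional to $N$. The optimal $Q_k$ are then defined only implicitly, by coupled water-filling conditions on matrices that do not commute [7]. There is no explicit matrix whose resolvent can be analyzed.

Guthy, Utschick and Honig [6] considered the downlink in this regime. They noted that an asymptotic expression for the sum capacity is hard to obtain, and derived a lower bound from successive zero-forcing. To our knowledge the limit has not been identified since, even for i.i.d. fading. When each user knows only its own channel, even the scalar power control problem is treated numerically [8].

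Free probability describes fixed polynomials of large random matrices [13–15], with precise error bounds [16, 17]. Implicitly defined functions have been handled by polynomial approximation in convex matrix models [18] and matrix control problems [19]. Our first theorem uses this idea. By itself it gives no polynomial error bound, because an iterative solver multiplies the degree at every step.

Our approach is to solve the free problem and carry both its primal and its dual solution back to matrices. This gives the capacity region under every CSIT pattern of Section 2 (Theorem 1), and hence the downlink region and the limit of (1). For the error bound (Theorem 2), we carry the solutions by Wick ordering, which we show is almost multiplicative up to a degree that is a power of the dimension. No smoothness or uniqueness of the optimizer is needed. We then solve the free program for local CSIT (Theorem 3) and evaluate two examples.

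*Notations*—We write $1$ for an identity matrix or operator, $\operatorname{tr}_N=N^{-1}\operatorname{tr}$, and $t_+=\max(t,0)$. The operator norm is $\|\cdot\|$, and $\|y\|_r=\tau(|y|^r)^{1/r}$ for a normalized trace $\tau$. For random matrices, $\tau=\mathsf E\operatorname{tr}_N$. The letter $c$ denotes absolute constants. Rates are in nats and are divided by $N$.

## 2 Channel Model and Problem Statement

### 2.1 Uplink Large MIMO with CSIT

We normalize the noise variance to one and pad with zeros so that all matrices are $N\times N$. The channel is

$$H=\bar H+\sum_{j=1}^J A_jX_jB_j,\tag{2}$$

where $\bar H,A_j,B_j$ are deterministic and the $X_j$ are random. The model of [1] has one term for each link $(l,k)$, with $A_j$ and $B_j$ the scaled and padded square roots of the two correlation matrices.

Let $\Pi_k$ be the projection onto the antennas of user $k$, with $\sum_k\Pi_k=1$. Padding columns may be assigned to any user. Put $\Pi_S=\sum_{k\in S}\Pi_k$.

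The receiver knows all the $X_j$. User $k$ knows those with $j$ in a given set $\mathcal J_k$. CSIT is *statistical* if every $\mathcal J_k$ is empty, *perfect* if every $\mathcal J_k$ contains all indices, and *local* if $\mathcal J_k$ consists of the user's own links. A channel estimate with independent error is modeled by splitting a link into a known and an unknown term.

### 2.2 Problem Formulation

A *policy* is a sum $Q=\sum_kQ_k$, where $Q_k=\Pi_kQ_k\Pi_k\succeq0$ is a function of $(X_j)_{j\in\mathcal J_k}$ and $\tau(Q_k)\le p_k$. With $Q_S=\Pi_SQ$, let

$$f_S(Q)=\tau\log(1+HQ_SH^*).$$

The ergodic capacity region is the closed union, over policies, of the polymatroids $\{r\ge0:\sum_{k\in S}r_k\le f_S(Q)\ \forall S\}$; see [9]. We study

$$\mathcal C_N(\theta,p)=\sup_Q F(Q),\qquad F(Q)=\sum_S\theta_Sf_S(Q),\qquad \theta_S\ge0,\quad\sum_S\theta_S\le1.\tag{3}$$

This family contains the support function of the region. Indeed, for user weights $1\ge\alpha_1\ge\dots\ge\alpha_K\ge\alpha_{K+1}=0$, the choice $\theta_{\{1,\dots,k\}}=\alpha_k-\alpha_{k+1}$ gives the maximal weighted sum rate. An approximation of (3) that is uniform in $\theta$ therefore approximates the whole region.

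To define the approximation, let $\mathcal F$ be the Hilbert space whose orthonormal basis consists of the finite words in a finite alphabet, including the empty word $\Omega$. Let $\ell_i$ prefix the letter $i$ to a word. The operators $s_i=\ell_i+\ell_i^*$ are free semicircular elements. They generate a von Neumann algebra $\mathcal A$ with trace $\langle\Omega,\cdot\,\Omega\rangle$.

Use two letters for each entry of each $X_j$, and set

$$[x_j]_{ab}=\frac{s_{jab,1}+\mathrm i\,s_{jab,2}}{\sqrt{2N}},\qquad h=\bar H+\sum_jA_jx_jB_j.\tag{4}$$

These are elements of $M_N(\mathcal A)$, whose normalized trace is again written $\tau$. The $x_j$ are circular, have norm $2$, and are free from one another and from $M_N(\mathbb C)$ [14]. Thus $h$ is the free deterministic equivalent of $H$ in the sense of [15].

Let $\mathcal M_k$ be the von Neumann algebra generated by $M_N(\mathbb C)$ and $(x_j)_{j\in\mathcal J_k}$. Define

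$$\mathcal V_N(\theta,p)=\sup\Big\{\sum_S\theta_S\,\tau\log(1+hq_Sh^*):\ 0\preceq q_k\in\Pi_k\mathcal M_k\Pi_k,\ \ \tau(q_k)\le p_k\Big\}.\tag{5}$$

This is a convex program with no randomness.

## 3 Deterministic Equivalents and Ergodic Capacity

### 3.1 Deterministic Equivalents

**Assumption 1.** The $X_j$ are independent. The entries of $\sqrt NX_j$ are i.i.d. copies of a variable $\xi_j$ whose law does not depend on $N$, with $\mathsf E\xi_j=\mathsf E\xi_j^2=0$ and $\mathsf E|\xi_j|^2=1$.

**Assumption 2.** For some $\rho\ge1$, we have $\|\bar H\|+\sum_j\|A_j\|\|B_j\|\le\sqrt\rho$. The powers satisfy $p_k\ge0$ and $\sum_kp_k\le1$.

**Theorem 1.** *Fix $J$, $K$, $\rho$ and the sets $\mathcal J_k$. Under Assumptions 1 and 2,*

$$\sup_{\theta,p}\,|\mathcal C_N(\theta,p)-\mathcal V_N(\theta,p)|\longrightarrow0\qquad(N\to\infty).$$

*If $\theta$, $p$ and the joint moments of $\bar H,A_j,B_j,\Pi_k$ and their adjoints converge, then $\mathcal C_N$ converges.*

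*Proof.* We first impose a peak constraint $Q\preceq b$, at a cost that vanishes uniformly as $b\to\infty$. An optimal free policy and an optimal dual certificate are then approximated by polynomials. Evaluated on the random matrices, they bound $\mathcal C_N$ from below and above. Appendix A gives the details. ∎

**Theorem 2.** *Let Assumptions 1 and 2 hold with Gaussian $X_j$. Suppose that $N=dM$ and that $\bar H,A_j,B_j,\Pi_k$ belong to $M_d(\mathbb C)\otimes I_M$. Then $\mathcal V_N$ does not depend on $M$, and*

$$|\mathcal C_N(\theta,p)-\mathcal V_N(\theta,p)|\le c\,\rho^2\,(d^2/M)^{1/60}.\tag{6}$$

*The constant is absolute. In particular, it does not depend on $J$, $K$ or the CSIT pattern.*

*Proof.* We construct a linear map from the free model to the random one that respects what each user knows. Up to a power of $d^2/M$, it preserves positivity, commutes with $y\mapsto hyh^*$ and does not increase convex spectral functionals. It is applied to the optimal policy and certificate. See Appendix B. ∎

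**Remark 1.** Theorem 2 covers distributed Rayleigh channels with arbitrary path losses, with $M$ a common divisor of the antenna numbers. It also allows any correlation and LOS structure between blocks of $M$ antennas.

**Remark 2.** The value (5) can be bracketed deterministically. Polynomial policies give lower bounds, and polynomial certificates give upper bounds through Lemmas 1 and 2. By Kaplansky's density theorem these bounds come arbitrarily close. Each involves only spectral laws of polynomials in free variables, which the fixed-point method of [22] computes.

With statistical CSIT the $q_k$ are ordinary matrices, and (5) is the optimization problem of [1]. For proper fading, Theorem 1 thus gives the convergence in [1, Proposition 1] without the hypothesis that the optimal covariances have bounded norm, though also without a rate.

### 3.2 Ergodic Capacity

Consider the downlink in which user $k$ has channel $(H\Pi_k)^*$ and all terminals know $H$. Each antenna set has average power one per antenna, and padding rows count as an extra set. For the weights $\theta$ associated with $\alpha$ in Section 2.2, duality [10–12] gives the maximal weighted sum rate as

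$$\mathcal C_N^{\rm DL}(\theta)=\inf_\Lambda\ \sup_{\sum_kp_k\le1}\mathcal C_N(\theta,p;\Lambda^{-1/2}H).\tag{7}$$

Here $\Lambda\succ0$ is scalar on each antenna set, and $\operatorname{tr}_N\Lambda=1$. Define $\mathcal V_N^{\rm DL}$ by the same formula with $\mathcal V_N$ and $h$.

**Corollary 1.** *Under the hypotheses of Theorem 1, $\mathcal C_N^{\rm DL}-\mathcal V_N^{\rm DL}\to0$ uniformly in $\theta$. Under those of Theorem 2, if the antenna sets are unions of blocks, the error is at most $c\rho^2(d^2/M)^{1/180}$.*

*Proof.* Replacing $\Lambda$ by $(1-\eta)\Lambda+\eta$ raises each $f_S$ by at most $-\log(1-\eta)$ in either model. At this cost we may assume $\Lambda\succeq\eta$, and then Assumption 2 holds with $\rho/\eta$. Theorem 1 applies to every sequence of such $\Lambda$, hence uniformly. Let $\eta\to0$. For the rate, use (6) with $\eta=(d^2/M)^{1/180}$. ∎

The next statement concerns a single realization. In particular, it identifies the limit of (1) and the large-system sum capacity considered in [6].

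**Corollary 2.** *Assume the hypotheses of Theorem 1 and perfect CSIT. Let $\mathcal C(H)$ be the optimum for one realization under $\operatorname{tr}_NQ_k\le p_k$. Then $\mathsf E|\mathcal C(H)-\mathcal V_N|\to0$. The same holds under a sum-power constraint, with $\mathcal V_N$ maximized over $p$.*

*Proof.* See Appendix A.3. ∎

We now turn to the sum rate with local CSIT. Here the $\mathcal J_k$ partition the indices, and $B_j=B_j\Pi_k$ for $j\in\mathcal J_k$. Write $h_k=h\Pi_k$, and assume $h_k\ne0$ and $p_k>0$.

For a matrix $Z\succeq1$, let $\Xi_k(Z;d\lambda)$ be the matrix-valued spectral measure of $Z^{-1/2}h_kh_k^*Z^{-1/2}$. This is a single-user quantity. Its Stieltjes transform $\Psi=\int(\lambda+\omega)^{-1}\Xi_k(Z;d\lambda)$ is determined by the familiar equations [1, 23]

$$\begin{aligned}
\Psi^{-1}&=\omega\Big(1+\sum_j\tilde e_jR_j\Big)+\check H\Big(1+\sum_je_jT_j\Big)^{-1}\check H^*,& e_j&=\operatorname{tr}_N(R_j\Psi),\\
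\tilde\Psi^{-1}&=\omega\Big(1+\sum_je_jT_j\Big)+\check H^*\Big(1+\sum_j\tilde e_jR_j\Big)^{-1}\check H,&\tilde e_j&=\operatorname{tr}_N(T_j\tilde\Psi).
\end{aligned}$$

The sums run over $\mathcal J_k$, and $\check H=Z^{-1/2}\bar H\Pi_k$, $R_j=Z^{-1/2}A_jA_j^*Z^{-1/2}$, $T_j=B_j^*B_j$.

Choose the water level $\nu$ so that $\int(\nu-1/\lambda)_+\operatorname{tr}_N\Xi_k(Z;d\lambda)=p_k$, and put

$$I_k(Z)=\int(\log\nu\lambda)_+\operatorname{tr}_N\Xi_k(Z;d\lambda),\qquad
D_k(Z)=Z^{1/2}\Big[\int\frac{\Xi_k(Z;d\lambda)}{\max(1,\nu\lambda)}\Big]^{-1}Z^{1/2}-Z.$$

**Theorem 3.** *With local CSIT, the system*

$$Z_k=1+\sum_{i\ne k}D_i(Z_i),\qquad k=1,\dots,K,\tag{8}$$

*has a solution with all $Z_k\succeq1$. For any such solution, with water levels $\nu_k$, the policy $q_k=\big(\nu_k-(h_k^*Z_k^{-1}h_k)^{-1}\big)_+$ maximizes the sum rate in (5). With $Z=1+\sum_iD_i(Z_i)$,*

$$\mathcal V_N=\sum_k\big[I_k(Z_k)+\operatorname{tr}_N\log Z_k\big]-(K-1)\operatorname{tr}_N\log Z.\tag{9}$$

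*Proof.* By free subordination, the gradient of the sum rate in $q_k$ is that of a single-user channel with a deterministic noise covariance. See Appendix C. ∎

Thus $D_k$ is the effective interference that user $k$ presents to the others. If $H=\bar H$, then $D_k=H_kQ_kH_k^*$, and (8) becomes the simultaneous water-filling condition of [7].

## 4 Explicit Examples

Let $K$ users have $\beta N$ antennas each, with $K\beta<1$ and $p_k=\beta$. Let the channel entries be i.i.d. with variance $\gamma/N$. On the active columns, $\Gamma=(h^*h)^{-1}$ is bounded, and the sum rate is

$$K\beta\log\gamma-K\beta-(1-K\beta)\log(1-K\beta)+\tau\log(q+\Gamma).\tag{10}$$

Let $\pi_u$ be the limiting Marchenko–Pastur law of $X^*X$, where $X$ is $uN\times\beta N$ with entries of variance $1/N$. Let $\pi_u^{(r)}$ be its image under $t\mapsto t^r$. For $u>\beta$, the law $\pi_u^{(-1)}$ has mean $1/(u-\beta)$ and variance $\beta/(u-\beta)^3$.

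By Schur's formula, $\gamma\Gamma_{kk}$ has law $\pi^{(-1)}_{1-(K-1)\beta}$. Hence $\Gamma_{kk}$ has mean $m=1/(\gamma(1-K\beta))$.

**Proposition 1.** *Let $K=2$ and $\gamma\ge(\sqrt{1-\beta}-\sqrt\beta)^{-2}$, with perfect CSIT. Let $t$ have law $\pi_1^{(-1)}\boxtimes\pi_\beta\boxtimes\pi_{1-\beta}^{(-2)}$, where $\boxtimes$ is free multiplicative convolution. Put $\zeta=\frac12\big(\nu+\sqrt{\nu^2+4t/\gamma^2}\big)$, with $\nu$ determined by $\mathsf E\zeta=1+m$. The limiting sum capacity is*

$$2\beta\log\gamma-2\beta-(1-2\beta)\log(1-2\beta)+\beta\,\mathsf E\log(\nu\zeta).$$

*Proof.* For Gaussian matrices, block inversion gives $\gamma\Gamma_{12}=-W_1^{-1/2}XW_2^{-1}$. The three factors are independent, $X$ is square Gaussian, and $W_1,W_2$ are Wishart with limits $\pi_1,\pi_{1-\beta}$. So $\gamma^2\Gamma_{12}\Gamma_{21}$ has the law of $t$.

Positivity of $\Gamma$ gives $\mathsf E\sqrt t/\gamma\le m$. Since $\zeta\le\nu+\sqrt t/\gamma$, it follows that $\nu\ge1\ge\|\Gamma_{kk}\|$.

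Choose $q$ so that the diagonal blocks of $q+\Gamma$ are $\zeta(\gamma^2\Gamma_{12}\Gamma_{21})$ and $\zeta(\gamma^2\Gamma_{21}\Gamma_{12})$. Then $q\succeq0$, and both power constraints hold with equality. Because $\zeta^2-t/\gamma^2=\nu\zeta$, the diagonal blocks of $(q+\Gamma)^{-1}$ equal $1/\nu$. Hence $q$ is optimal, and the same identity evaluates (10). ∎

For $\beta=1/4$, the threshold on $\gamma$ is about 8.7 dB. By symmetry, the formula is also the limiting downlink sum capacity with total power $2\beta N$.

**Proposition 2.** *For every $K$, as $\gamma\to\infty$, the gains over statistical CSIT are*

$$\frac{K\beta^2}{2\gamma^2(1-K\beta)^3}+O(\gamma^{-3})\ \ \text{(perfect)},\qquad
\frac{K\beta^2}{2\gamma^2(1-\beta)(1-K\beta)^2}+O(\gamma^{-3})\ \ \text{(local)}.$$

*Proof.* Let $\hat\Gamma$ be the conditional expectation of $\Gamma$ onto $\bigoplus_k\Pi_k\mathcal M_k\Pi_k$, and let $\Delta=(\Gamma-\hat\Gamma)/(1+m)$. The policy $q=1+m-\hat\Gamma$ gives a lower bound on $\sup\tau\log(q+\Gamma)$. Inequality (12) below, with $W=(1-\Delta)/(1+m)$, gives an upper bound. Both equal

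$$K\beta\log(1+m)-\tfrac12\tau(\Delta^2)+O(\gamma^{-3}).$$

With statistical CSIT, $\hat\Gamma=m$. The gain is therefore $\frac12\|\hat\Gamma-m\|_2^2+O(\gamma^{-3})$.

With perfect CSIT, $\hat\Gamma_{kk}=\Gamma_{kk}$. With local CSIT, the projection onto the other users' columns is free from $\mathcal M_k$. Hence $\hat\Gamma_{kk}$ is the multiple of $(h_k^*h_k)^{-1}$ that has mean $m$. The variance formula for $\pi_u^{(-1)}$ finishes the proof. ∎

At high SNR, local knowledge thus recovers the fraction $(1-K\beta)/(1-\beta)$ of the gain from perfect knowledge.

## 5 Conclusion

The capacity region of the distributed correlated Rician uplink has the deterministic equivalent (5) under perfect, partial, local and statistical CSIT. The same program gives the dirty-paper region of the downlink. It reduces to fixed-point equations for local CSIT, and to a scalar equation for two i.i.d. users above an SNR threshold.

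Some limitations remain. For perfect CSIT in general, (5) is infinite-dimensional, and we have no finite system of equations for its exact value. The exponent in (6) is not optimized and is too small to certify accuracy at practical sizes. We prove no rate for arbitrary correlation matrices or for non-Gaussian fading.

## Appendix

## A Proof of Theorem 1

### A.1 Peak Constraint and Duality

A *model* is a tracial algebra with a channel $H$, projections $\Pi_k$ and subalgebras $\mathcal M_k$ containing the $\Pi_k$. In the random model, $\mathcal M_k$ consists of the matrix functions of $(X_j)_{j\in\mathcal J_k}$.

Let $\mathsf E_k$ be the conditional expectation onto $\mathcal M_k$. Policies lie in $\mathcal P=\bigoplus_k\Pi_k\mathcal M_k\Pi_k$, and $\mathsf E_{\mathcal P}y=\sum_k\Pi_k(\mathsf E_ky)\Pi_k$. Write $v$ for the supremum of $F$, and $v_b$ for the supremum under $Q\preceq b$, where $b\ge2$. Assumption 2 gives $\|H\|_2\le\sqrt\rho$ in both the random and the free model, and $\|h\|\le2\sqrt\rho$.

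**Lemma 1.** *We have $0\le v-v_b\le\frac2b\log(1+\rho b)$. Replacing $H$ by $H'$ changes $v_b$ by at most $\sqrt b\,\|H-H'\|_2$.*

*Proof.* Let $e$ be the spectral projection of $Q$ for $(b,\infty)$, so that $\tau(e)\le1/b$. By Lemma 7(c), passing to the policy $Q(1-e)$ loses at most $\tau\log(1+HQeH^*)$.

Put $y=(Qe)^{1/2}$. Since $y^2\succeq e$, we have $e+yH^*Hy\preceq y(e+eH^*He)y$. The loss is therefore at most

$$\tau\log(1+Qe)+\tau\log(1+eH^*He)\le\tfrac1b\log(1+b)+\tfrac1b\log(1+\rho b),$$

by Jensen's inequality on the range of $e$.

For the second claim, apply Lemma 7(a) to the 1-Lipschitz function $\log(1+t^2)$ and the self-adjoint dilations of $HQ_S^{1/2}$ and $H'Q_S^{1/2}$. ∎

Let $\varphi(t)=t-1-\log t$ and $a=1/(1+4\rho b)$. A *certificate* consists of positive invertible elements $W_S$ and numbers $\mu_k\ge0$. Put $\mu=\sum_k\mu_k\Pi_k$ and

$$G=\mathsf E_{\mathcal P}\sum_S\theta_S\Pi_SH^*W_SH\Pi_S,\qquad
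U=\sum_S\theta_S\tau\varphi(W_S)+\sum_k\mu_kp_k+b\,\tau(G-\mu)_+.\tag{11}$$

**Lemma 2.** *Every certificate satisfies $v_b\le U$. If $\|H\|\le2\sqrt\rho$, there are a policy $Q\preceq b$ and a certificate with $F(Q)=U$, $a\preceq W_S\preceq1$ and $\mu_k\le4\rho$.*

*Proof.* Applying $\log t\le t-1$ to $W^{1/2}YW^{1/2}$ gives

$$\tau\log Y\le\tau(WY-1-\log W),\tag{12}$$

with equality for $W=Y^{-1}$. Hence, for every policy $Q\preceq b$,

$$F(Q)\le\sum_S\theta_S\tau\varphi(W_S)+\tau(GQ),\qquad \tau(GQ)\le\sum_k\mu_kp_k+b\,\tau(G-\mu)_+.\tag{13}$$

Now let $H$ be bounded as stated. The function $F$ is concave and continuous on a closed bounded convex subset of $L^2$, so it has a maximizer $Q$. Take $W_S=(1+HQ_SH^*)^{-1}$. The first inequality in (13) is then an equality. Moreover $G$ is the gradient of $F$ at $Q$, so $Q$ maximizes $\tau(G\,\cdot)$.

Let $\mu_k$ be the least $t\ge0$ with $b\,\tau(\mathbf 1_{\{\Pi_kG>t\}})\le p_k$. Then $\mu_k\le\|G\|\le4\rho$. Consider the policy equal to $b$ on $\{\Pi_kG>\mu_k\}$. When $\mu_k>0$, complete it by a constant on $\{\Pi_kG=\mu_k\}$ that exhausts the power. This policy attains the second bound in (13), and so $Q$ does too. ∎

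Write $Y\prec_\delta y$ if $\tau\psi(Y)\le\tau\psi(y)+\delta$ for all convex 1-Lipschitz $\psi$. Here $Y$ and $y$ are self-adjoint and may belong to different models.

**Lemma 3.** *In a model with $\|h\|\le2\sqrt\rho$, let $q$ and $(w_S,\mu)$ be as in Lemma 2, with gradient $g$. Consider a second model with channel $H$, whose $(\theta,p)$ differs by at most $\delta$ in $\ell^1$. Suppose it contains self-adjoint elements $\hat Q\in\mathcal P$ and $\hat W_S$ with the following properties, where $\hat G$ is formed from $\hat W_S$ as in (11):*

1. *$\hat Q/b\prec_\delta q/b$ and $\hat W_S\prec_\delta w_S$.*
2. *$H\hat Q_SH^*/b\prec_\delta hq_Sh^*/b$ and $\hat G-\mu\prec_\delta g-\mu$.*
3. *$\sum_k(\tau(\Pi_k\hat Q)-p_k)_+\le\delta$.*
4. *$\|\hat Q/b\|_2\le3$, $\|\hat W_S\|_2\le3$ and $\|(H^*H-9\rho)_+\|_2\le\delta$.*

*Then the two values $v_b$ differ by at most $c\rho b\delta$.*

*Proof.* For self-adjoint $Y$, property 4 gives

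$$\|HYH^*\|_1\le\tau(H^*H|Y|)\le9\rho\|Y\|_1+\delta\|Y\|_2.\tag{14}$$

The same bound holds for $H^*YH$.

*Lower bound.* Clip the spectrum of $\hat Q$ to $[0,b]$. The distance to an interval is convex and 1-Lipschitz, so by property 1 this moves $\hat Q$ by at most $b\delta$ in $L^1$. Then scale down each block that exceeds its power. The result is a policy $Q$ with $\|Q-\hat Q\|_1\le3b\delta$ and $\|Q-\hat Q\|_2\le4b$.

Extend $\log(1+t)$ by $t$ for $t<0$. The extension is concave and 1-Lipschitz. Lemma 7(a), (14) and property 2 now give $f_S(Q)\ge f_S(q)-c\rho b\delta$.

*Upper bound.* Clip $\hat W_S$ to $[a,1]$ to obtain $W_S$, with $\|W_S-\hat W_S\|_1\le\delta$. Extend $\varphi$ from $[a,1]$ by its tangent lines. The extension $\tilde\varphi$ is convex and $4\rho b$-Lipschitz, so

$$\tau\varphi(W_S)\le\tau\tilde\varphi(\hat W_S)\le\tau\varphi(w_S)+4\rho b\delta.$$

By (14), $\|G-\hat G\|_1\le c\rho\delta$. Property 2 then shows that $U$ exceeds its value in the first model by at most $c\rho b\delta$.

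In both bounds the change in $(\theta,p)$ costs at most $c\rho b\delta$, since $f_S(q)$, $\tau\varphi(w_S)$ and $\mu_k$ are at most $4\rho b$. ∎

### A.2 Convergence

By Lemma 1 it suffices to compare the values $v_b$ for fixed $b$. We may also assume bounded entries. To see this, truncate $\xi_j$ and apply a real-affine map close to the identity that restores the moments in Assumption 1. This changes $H$ arbitrarily little in $L^2$, uniformly in $N$. The algebras $\mathcal M_k$ are left unchanged.

Allow $(\theta,p)$ to depend on $N$. Every subsequence has a further subsequence along which $(\theta,p)$ and all joint moments of the deterministic matrices converge. The limiting moments define a tracial von Neumann algebra $\mathcal D$.

Adjoin circular elements $x_j$ free from $\mathcal D$ and from one another. This gives a limit model, in which $\mathcal M_k$ is generated by $\mathcal D$ and $(x_j)_{j\in\mathcal J_k}$. We show that the random and the free values both converge to its value $v_b$.

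By Lemma 8, traces of polynomials converge in both cases. The limiting law of a self-adjoint polynomial has compact support. Its laws at size $N$ therefore converge uniformly on 1-Lipschitz test functions, and on every continuous function of polynomial growth.

Conditional expectations also converge. For a polynomial $u$, let $u'$ be obtained by replacing the variables outside $\mathcal J_k$ with independent copies in the random model, and with free copies otherwise. In all three models,

$$\|\mathsf E_ku\|_2^2=\tau(u^*u').\tag{15}$$

Given $\eta>0$, choose a polynomial $\tilde u$ in the generators of $\mathcal M_k$ such that $\|\mathsf E_ku-\tilde u\|_2<\eta$ in the limit model. Applying (15) and Lemma 8 to $u-\tilde u$ gives the same inequality for all large $N$.

Now take $q,w_S,\mu$ from Lemma 2 in the limit model. Choose self-adjoint polynomials $\hat Q,\hat W_S$ within $\eta$ of $q,w_S$ in $L^2$. Take $\hat Q$ block diagonal, with its $k$th block using only the generators of $\mathcal M_k$.

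Evaluate these polynomials at size $N$. Since $h$ is bounded, the two preceding convergence statements give the hypotheses of Lemma 3 with $\delta=c\rho\eta$, for all large $N$. Letting $\eta\to0$ proves convergence along the subsequence, and both claims of Theorem 1 follow. ∎

### A.3 Proof of Corollary 2

With perfect CSIT, each realization is itself a model with trace $\operatorname{tr}_N$, and $\hat G$ is a polynomial. By the last statement of Lemma 8, the hypotheses of Lemma 3 hold for the realization with probability tending to one. The truncation of entries changes its value $v_b$ arbitrarily little in mean.

Hence $\mathsf P(\mathcal C(H)<\mathcal V_N-\eta)\to0$ for every $\eta>0$. On the other hand, $\mathcal C(H)\ge0$, the sequence $\mathcal V_N$ is bounded, and $\mathsf E\,\mathcal C(H)\le\mathcal C_N=\mathcal V_N+o(1)$. Together these give convergence in mean.

Under a sum-power constraint, use a nearly optimal $p$ for the lower bound and the uniformity in $p$ for the upper bound. ∎

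## B Proof of Theorem 2

Let $h\in M_d(\mathcal A)$ be the free channel (4) at size $d$. The $M\times M$ blocks of the $x_j$ at size $N$ are circular, and free from one another and from $M_M(\mathbb C)$. The size-$d$ model therefore embeds in the size-$N$ model, preserving $\tau$, $h$ and the $\mathsf E_k$. Lemma 3 with $\delta=0$ shows that their values agree.

Each block of $X_j$ can be written $(Y+\mathrm iY')/\sqrt{2d}$, where $Y,Y'$ are independent $M\times M$ GUE matrices with entries of variance $1/M$. Thus $H$ is obtained from $h$ by replacing each $s_i$ with an independent GUE matrix $Y_i$.

### B.1 Wick Ordering

For a word $\mathbf i=i_1\cdots i_m$, let $s_{\mathbf i}$ be the element of $\mathcal A$ with $s_{\mathbf i}\Omega=\mathbf i$. It is a polynomial of degree $m$, and these polynomials form an orthonormal basis of $L^2(\mathcal A)$. Call a combination of words of one length *homogeneous*. Define

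$$\mathsf T(s_{\mathbf i})={:}\,Y_{i_1}\cdots Y_{i_m}{:}\,,$$

where the colons denote the projection of every entry onto the $m$th Gaussian chaos. Such matrix polynomials are studied in [20].

Extend $\mathsf T$ linearly, and entrywise to polynomials in $M_d(\mathcal A)$. It preserves adjoints and $\tau$, commutes with multiplication by $M_d(\mathbb C)$, and satisfies $\mathsf Th=H$. It also commutes with $\mathsf E_k$, which on both sides deletes the words containing an unknown letter.

**Lemma 4.** *If $M\ge100D^3$, and $y,z\in M_d(\mathcal A)$ have degree at most $D$ and norm at most one, then*

$$\|\mathsf T(y)\mathsf T(z)-\mathsf T(yz)\|_2\le\delta_D:=c\,d^{3/2}D^7/M.$$

*Proof.* First let $d=1$. Take at most four homogeneous elements $y_i$ of total degree $\ell\le4D$. By Lemma 9,

$$\tau\Big(\prod_i\mathsf Ty_i\Big)-\tau\Big(\prod_iy_i\Big)=\sum_{\pi:\ g(\pi)\ge1}M^{-2g(\pi)}\,y[\pi].\tag{16}$$

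Here $\pi$ ranges over the pairings of the $\ell$ positions with no pair inside one factor, $g(\pi)$ is the genus, and $y[\pi]$ is the corresponding contraction of the coefficient tensors. Contracting one tensor at a time and using Cauchy–Schwarz gives $|y[\pi]|\le\prod_i\|y_i\|_2$.

We count these pairings by reducing maps to schemes, as in [21]. Glue the sides of an $\ell$-gon according to $\pi$, and mark the at most four corners at which a factor begins. A vertex of degree one comes from two adjacent paired sides, so its corner must be marked.

Erase every unmarked vertex of degree two, merging its edges. The resulting one-face map has the same genus $g$. If it has $r$ edges, it has $r+1-2g$ vertices, and all but at most four have degree at least three. Hence

$$2r\ge3(r+1-2g)-8,\qquad\text{that is,}\qquad r\le6g+5.$$

The pairing $\pi$ is determined by the reduced pairing of $2r$ sides, read from the first marked corner, together with $r$ positive edge lengths summing to $\ell/2$. The number of choices is at most

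$$(2r-1)!!\binom{\ell/2-1}{r-1}\le r\ell^{r-1}\le\ell^r/2.$$

Summing over $r$, there are at most $\ell^{6g+5}$ pairings of genus $g$. Since $\ell^6\le M^2/2$, the absolute value of (16) is at most $2\ell^{11}M^{-2}\prod_i\|y_i\|_2$.

Now expand $\|\mathsf Ty\,\mathsf Tz-\mathsf T(yz)\|_2^2$ into four traces. The free counterpart of each is $\tau(z^*y^*yz)$, and these cancel. All factors have $L^2$ norm at most one, and splitting them into homogeneous parts costs at most $(D+1)^2$ by Cauchy–Schwarz. The squared norm is thus at most $cD^{13}/M^2$.

For general $d$, each entry of the difference is a sum of $d$ such scalar differences. This gives the factor $d^{3/2}$. ∎

We take $c\ge100$ in $\delta_D$, so that $\delta_D\le1$ implies $M\ge100D^3$. In that case Lemma 4 also gives

$$\|\mathsf Ty\|_2\le\sqrt2\,\|y\|\qquad(\deg y\le D).\tag{17}$$

**Lemma 5.** *Let $y=y^*$ have degree at most $D$ and norm at most one. Let $n\ge6$, and suppose $\delta:=\delta_{(n+1)D}\le1$. For every 1-Lipschitz $\psi$,*

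$$|\tau\psi(\mathsf Ty)-\tau\psi(y)|\le c\,(1/n+n\delta).$$

*Proof.* Put $Y=\mathsf Ty$ and $u(t)=\sum_{m\le n}(\mathrm ity)^m/m!$. For $|t|\le n/6$ we have $|t|^n/n!\le2^{-n}$. Hence $\|u(t)-e^{\mathrm ity}\|\le|t|2^{-n}$ and $\|u(t)\|\le2$.

Since $u'=\mathrm iyu-\mathrm iy(\mathrm ity)^n/n!$, Lemma 4 and (17) give

$$\Big\|\frac{d}{dt}\big(e^{-\mathrm itY}\,\mathsf Tu(t)\big)\Big\|_2\le2\delta+2^{1-n}.$$

Integrating, $\|\mathsf Tu(t)-e^{\mathrm itY}\|_2\le|t|(2\delta+2^{1-n})$. Take traces. The characteristic functions of the laws of $Y$ and $y$ differ by at most $|t|\eta$ on $|t|\le n/6$, where $\eta=2\delta+3\cdot2^{-n}$.

Convolve both laws with a centered density of variance $O(n^{-2})$ whose Fourier transform is supported in this interval. This changes integrals of $\psi$ by $O(1/n)$. By Plancherel's identity, the difference of the resulting distribution functions has $L^2$ norm at most $\sqrt n\,\eta$.

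Its $L^1$ norm on $[-n,n]$ is therefore at most $2n\eta$. Outside this interval the $L^1$ norm is $O(1/n)$, by (17) and Chebyshev's inequality. The total $L^1$ norm bounds the difference of the integrals of $\psi$. ∎

### B.2 Reduction to Low Degree

Set $\varepsilon=(d^2/M)^{1/25}$. We may assume that $\varepsilon$ is below a small absolute constant, since Lemma 1 with $b=2$ bounds both values by $2\log(1+2\rho)$. Put

$$r=1-\varepsilon^2,\qquad D=\lceil2\varepsilon^{-2}\log(4d/\varepsilon^5)\rceil,\qquad n=\lceil1/\varepsilon\rceil.$$

Then $\delta_{(n+1)D}\le c\,\varepsilon^4d^{-1/2}\log^7(4d/\varepsilon^5)\le\varepsilon^2$.

Let $\mathsf O$ be the free Ornstein–Uhlenbeck operator, which multiplies words of length $m$ by $r^m$. Let $\mathsf O_D$ also delete the words longer than $D$. Define $\Theta=\mathsf T\mathsf O_D$ on all of $M_d(\mathcal A)$. This map is unital, preserves adjoints and $\tau$, and commutes with $\mathsf E_{\mathcal P}$ and with multiplication by $M_d(\mathbb C)$.

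**Lemma 6.** *For $y=y^*$ with $\|y\|\le1$,*

$$\|\Theta y\|_2\le3,\qquad \Theta y\prec_{c\varepsilon}y,\qquad\|H\,\Theta(y)H^*-\Theta(hyh^*)\|_1\le c\rho\varepsilon.$$

*The last bound also holds with $H,h$ replaced by their adjoints.*

*Proof.* Apply Lemma 9(b) to each entry. The degree-$m$ part of $y$ has norm at most $d(m+1)$, and so

$$\|\mathsf Oy-\mathsf O_Dy\|\le d\sum_{m>D}(m+1)r^m\le4d\,\varepsilon^{-4}r^{D/2}\le\varepsilon.\tag{18}$$

Adjoin free copies $s_i'$ of the $s_i$. Let $\sigma$ be the trace-preserving embedding given by $s_i\mapsto rs_i+\sqrt{1-r^2}\,s_i'$. Then $\mathsf O=\mathsf E_0\sigma$, where $\mathsf E_0$ is the conditional expectation onto $M_d(\mathcal A)$.

Thus $\|\mathsf Oy\|\le1$ and $\mathsf Oy\prec_0y$ by Lemma 7(b). Together with (17), (18) and Lemma 5, this proves the first two claims.

The element $\sigma(x_j)-x_j$ is circular with variance $2-2r=2\varepsilon^2$. Hence $\|\sigma(h)-h\|\le2\sqrt{2\rho}\,\varepsilon$, and

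$$\|h\,\mathsf O(y)h^*-\mathsf O(hyh^*)\|=\big\|\mathsf E_0[h\,\sigma(y)h^*-\sigma(h)\sigma(y)\sigma(h)^*]\big\|\le12\rho\varepsilon.$$

Put $z=\mathsf O_Dy$. By (18), the polynomial $hzh^*-\mathsf O_D(hyh^*)$ has norm at most $c\rho\varepsilon$. Its degree is at most $D+2$, so by (17) its image under $\mathsf T$ has $L^2$ norm at most $c\rho\varepsilon$. Finally,

$$H\,\mathsf T(z)H^*-\mathsf T(hzh^*)=[\mathsf Th\,\mathsf Tz-\mathsf T(hz)]H^*+[\mathsf T(hz)\mathsf T(h^*)-\mathsf T(hzh^*)].$$

By Lemma 4 and $\|H\|_2\le\sqrt\rho$, this has $L^1$ norm at most $c\rho\varepsilon^2$. The argument for the adjoints is identical. ∎

### B.3 Completion of the Proof

Take $q,w_S,\mu$ from Lemma 2 in the size-$d$ free model, and set $\hat Q=\Theta q$ and $\hat W_S=\Theta w_S$. We check Lemma 3 with $\delta=c\rho\varepsilon$.

Property 1 and the bounds on $\|\hat Q/b\|_2$ and $\|\hat W_S\|_2$ follow from Lemma 6. Property 3 holds because $\tau(\Pi_k\hat Q)=\tau(q_k)$.

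By Lemma 6, $H\hat Q_SH^*/b$ and $\hat G-\mu$ lie within $c\rho\varepsilon$ in $L^1$ of $\Theta(hq_Sh^*/b)$ and $\Theta(g-\mu)$. Both arguments of $\Theta$ have norm at most $4\rho$. A further use of Lemma 6 gives property 2.

The Gaussian bound $\mathsf P(\|X_j\|>3+t)\le e^{-Nt^2}$, Assumption 2 and convexity give $\|(H^*H-9\rho)_+\|_2\le c\rho/\sqrt N\le c\rho\varepsilon$. This completes property 4.

Lemmas 1 and 3 now yield

$$|\mathcal C_N-\mathcal V_N|\le c\rho^2b\varepsilon+\tfrac2b\log(1+\rho b).$$

With $b=\varepsilon^{-1/2}$, the right side is at most $c\rho^2\varepsilon^{1/2}\log(1/\varepsilon)$. Since $\varepsilon^{1/2}=(d^2/M)^{1/50}$, this implies (6). ∎

## C Proof of Theorem 3

### C.1 A Fixed Policy

Let $\mathsf E$ now denote the conditional expectation from $M_N(\mathcal A)$ onto $M_N(\mathbb C)$. The algebras $\mathcal M_k$ use disjoint letters, so they are free over $M_N(\mathbb C)$. For a bounded policy $q$, put $P_k=h_kq_kh_k^*$ and $P=\sum_kP_k$.

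Lemma 10 gives matrices $Z_k$ with

$$\mathsf E_k(1+P)^{-1}=(Z_k+P_k)^{-1}.\tag{19}$$

Since $P\succeq P_k$, we have $Z_k\succeq1$. Define $Z^{-1}=\mathsf E(1+P)^{-1}$. Then $\mathsf E[(1+P)^{-1}P_k]=1-Z^{-1}Z_k$, and summing over $k$ gives

$$\sum_kZ_k-1=(K-1)Z.\tag{20}$$

Consequently the $Z_k$ solve (8) with $D_k$ replaced by $D_k^q(Y)=[\mathsf E(Y+P_k)^{-1}]^{-1}-Y$.

This modified system has only one solution with all $Z_k\succeq1$. Indeed, Schur's formula gives, for $u\in\mathbb C^N$,

$$u^*D_k^q(Y)u=\inf_{\chi\in\mathbb C^N\otimes\Omega^\perp}\big\{\|P_k^{1/2}(u\otimes\Omega+\chi)\|^2+\langle\chi,Y\chi\rangle\big\}.$$

So $D_k^q$ is increasing, and $D_k^q(tY)\preceq tD_k^q(Y)$ for $t\ge1$. Given two solutions, let $t$ be minimal with $Z_k\preceq tZ_k'$ for all $k$. If $t>1$, the system gives $Z_k\preceq tZ_k'-(t-1)$, contradicting minimality. Hence $t\le1$, and by symmetry the solutions agree.

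We also have

$$\tau\log(1+P)=\sum_k\tau\log(Z_k+P_k)-(K-1)\tau\log Z.\tag{21}$$

To prove it, replace each $P_k$ by $tP_k$. The matrices $Z_k(t)$ and $Z(t)$ are smooth by their definitions, and both sides vanish at $t=0$. In the derivative of the right side, the terms containing $\dot Z_k$ and $\dot Z$ cancel by (20). By (19), the remaining terms sum to $\tau((1+tP)^{-1}P)$, which is the derivative of the left side.

### C.2 Optimality and Existence

By (19), the gradient of the sum rate in $q_k$ is

$$g_k=h_k^*(Z_k+P_k)^{-1}h_k.$$

This is also the gradient of the single-user rate $q_k\mapsto\tau\log(Z_k+h_kq_kh_k^*)$ with $Z_k$ held fixed. The feasible set is a product. Hence $q$ is optimal exactly when each $q_k$ solves its single-user problem.

Water-filling solves that problem, because its gradient $\min(h_k^*Z_k^{-1}h_k,1/\nu_k)$ equals $1/\nu_k$ on the support of $q_k$. It satisfies

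$$Z_k+P_k=Z_k^{1/2}\max\big(1,\ \nu_kZ_k^{-1/2}h_kh_k^*Z_k^{-1/2}\big)Z_k^{1/2}.\tag{22}$$

Given a solution of (8), let $q$ be the associated water-filling policy. By (22), $D_k^q(Z_k)=D_k(Z_k)$. The uniqueness proved above identifies these $Z_k$ with the matrices in (19). So $q$ is optimal, and (21) and (22) give (9).

For existence, we first find a bounded optimizer. Take $q$ and $\mu$ from Lemma 2. Equality in (13) forces $q=0$ on $\{g<\mu\}$ and $q=b$ on $\{g>\mu\}$. The latter projection has trace at most $1/b$. Since $q_k^{1/2}g_kq_k^{1/2}\preceq1$, we obtain

$$\mu_kq_k\preceq1,\qquad\tau(g_k)\le\mu_k+4\rho/b.$$

Cauchy–Schwarz and $\tau(P)\le4\rho$ give $\tau(g_k)\ge\|h_k\|_2^4/(4\rho(1+4\rho))$. Thus $\mu_k$ stays away from zero as $b\to\infty$, and $\|q\|<b$ for large $b$. By concavity, this $q$ is optimal in (5).

Each $q_k$ therefore solves its single-user problem. By strict concavity of $\tau\log$, it produces the same $P_k$ as water-filling. Hence $D_k^q(Z_k)=D_k(Z_k)$, and the matrices in (19) solve (8). ∎

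## D Mathematical Tools

**Lemma 7** (standard trace inequalities; see [24]). *The following hold for self-adjoint elements of a tracial von Neumann algebra, and for integrable random matrices.*

*(a) If $\psi$ is 1-Lipschitz, then $|\tau\psi(y)-\tau\psi(z)|\le\|y-z\|_1$.*

*(b) A trace-preserving conditional expectation contracts every $L^r$ norm and does not increase $\tau\psi$ for convex $\psi$.*

*(c) On positive invertible elements, $\tau\log$ is increasing and strictly concave, and $\tau\log(yzy)=\tau\log y^2+\tau\log z$. For $y,z\succeq0$, $\tau\log(1+y+z)\le\tau\log(1+y)+\tau\log(1+z)$.*

**Lemma 8** (asymptotic freeness). *Let finitely many matrices $X_j$ satisfy Assumption 1 with bounded or Gaussian entries. Let finitely many deterministic matrices have bounded norms and convergent joint moments. For every polynomial $u$ in all these matrices and their adjoints, $\mathsf E\operatorname{tr}_Nu$ converges to its value for circular elements that are free from one another and from the deterministic limit. The variance of $\operatorname{tr}_Nu$ tends to zero.*

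*Proof.* The Gaussian limit is Voiculescu's theorem [13, 14]. The $m$th derivative of $\operatorname{tr}_Nu$ in one entry of $\sqrt NX_j$, for $m\ge1$, is at most $N^{-1-m/2}$ times a fixed polynomial in the norms $\|X_j\|$. These norms have bounded moments. Replacing the $O(N^2)$ entries one at a time by Gaussians therefore changes the expectation by $O(N^{-1/2})$. The Efron–Stein inequality bounds the variance by $O(N^{-1})$. ∎

**Lemma 9** (Wick formulas and Bożejko's inequality [14, 25, 26]).

*(a) For words $\mathbf i_1,\dots,\mathbf i_m$, the trace $\tau(\mathsf Ts_{\mathbf i_1}\cdots\mathsf Ts_{\mathbf i_m})$ is the sum of $M^{-2g(\pi)}$ over the pairings $\pi$ that join equal letters in different words. Here $g(\pi)$ is the genus of the orientable surface obtained by gluing the sides of a polygon according to $\pi$. The trace $\tau(s_{\mathbf i_1}\cdots s_{\mathbf i_m})$ is the number of such pairings of genus zero.*

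*(b) A homogeneous element $y\in\mathcal A$ of degree $m$ satisfies $\|y\|\le(m+1)\|y\|_2$.*

**Lemma 10** (subordination [27]). *Let $\mathcal M_1,\mathcal M_2$ be von Neumann subalgebras of a tracial algebra that are free over a common subalgebra $\mathcal D$, and let $0\preceq P_i\in\mathcal M_i$. Then $\mathsf E_{\mathcal M_1}(1+P_1+P_2)^{-1}=(Z+P_1)^{-1}$ for some $Z\in\mathcal D$.*

The result in [27] gives this with $1+\mathrm i\eta$ in place of $1$. The stated form follows by norm continuity as $\eta\to0$.
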